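# Li–Yau inequalities on noncompact Finsler manifolds without uniform convexity or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Li–Yau inequalities for the heat flow on every backward complete Finsler manifold with $\mathrm{Ric}_N\ge K$, with no other hypothesis on the metric. If the reversibility is finite and $K=0$, the sharp inequality holds for all positive solutions. For $K<0$ it holds for all positive solutions when the convexity constant of the tangent norms grows at most linearly, and it can fail for growth of order $R^q$, for every $q>1$. We also prove conservativeness of the linearized heat semigroup without uniform convexity or smoothness.

## 1. Introduction

Let $(M,F,m)$ be a connected Finsler manifold of dimension $n\ge2$, without boundary and with a smooth positive measure. Let $\Delta u=\operatorname{div}_m\nabla u$ be the Finsler Laplacian. A *solution* is a local weak solution of $\partial_tu=\Delta u$ on $(0,T)\times M$, with no condition at infinity.

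We say that a positive solution *satisfies* (LY) if, for every $t\in(0,T)$ and every $w\in H^1(0,t)$ with $w(0)=0$ and $w(t)=1$, at time $t$ we have

$$F^2(\nabla\log u)-\Big(1-2K\int_0^tw^2\Big)\partial_t\log u\le\frac N2\int_0^t(w'-Kw)^2.\tag{LY}$$

The choice $w=\sqrt{a/a(t)}$ gives the family of inequalities in [X2]. For $K=0$ and $w(\tau)=\tau/t$ we get the sharp inequality of Li and Yau [LY]:

$$F^2(\nabla\log u)-\partial_t\log u\le \frac N{2t}.\tag{1}$$

### Previous results

For compact $M$, Li–Yau inequalities are due to Ohta and Sturm [OS2] and Q. Xia [X1, X2]. For noncompact $M$, [X1] gives a local estimate with a constant coefficient $\alpha>1$ in front of $\partial_t\log u$. Shen and Zhu [SZ] obtain local estimates under additional bounds on the misalignment and on non-Riemannian curvatures. Cheng and Feng [CF] prove a non-sharp Harnack inequality under finite reversibility.

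The best result I know for (LY) on noncompact manifolds is Q. Xia's [X2, Theorem 1.3]. It assumes completeness, $\mathrm{Ric}_N\ge K$, and uniform convexity and smoothness:

$$\kappa^*F^2(v)\le g_V(v,v)\le\kappa F^2(v).\tag{U}$$

It applies to global solutions with $u_0\in H^1\cap L^\infty$, under the further assumption $F^2(\nabla u)\in H^1(M)$ for $t>0$. Theorem 1.1 of [X2] states that, under completeness and (U), the linearized heat semigroup is conservative if $m(M)<\infty$ or $\mathrm{Ric}_N\ge K$ for some $N\in[n,\infty]$.

### New results

Fix $o\in M$ and put $r(x)=d(x,o)$ and $B_R=\{r\le R\}$. Backward completeness means that every $B_R$ is compact. It is equivalent to forward completeness when the reversibility $\Lambda=\sup F(-v)/F(v)$ is finite. Define

$$\mathsf C(R)=\sup_{x\in B_R}\ \sup_{v,V\in T_xM\setminus0}\frac{F^2(v)}{g_V(v,v)},\qquad \rho(R)=\int_0^R\mathsf C^{-1/2},$$

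and consider the condition

$$\rho(R)\to\infty,\qquad m(B_R)\le Ce^{C\rho(R)^2}.\tag{G}$$

The heat flow of a datum $u_0\ge0$ is the *minimal solution*, that is, the increasing limit of Dirichlet solutions on an exhaustion (§2). The global solutions considered in [X2] are minimal.

**Theorem A.** *Let $M$ be backward complete with $\mathrm{Ric}_N\ge K$, where $N\in[n,\infty)$ and $K\in\mathbb R$. Then every positive minimal solution satisfies* (LY).

**Theorem B.** *Assume in addition that $\Lambda<\infty$. Then every positive solution satisfies* (LY) *in each of the following cases:*

1. *$\log m(B_R)=o(R)$, which is automatic if $K\ge0$;*
2. (G) *holds, which is automatic if $\mathsf C(R)=O(R)$.*

*In particular, (1) holds for every positive solution on every complete reversible Finsler manifold with $\mathrm{Ric}_N\ge0$.*

For a measurable, nowhere vanishing, time-dependent vector field $V$, let $P^V_{s,t}$ be the minimal propagator of $\Delta^V=\operatorname{div}_m(g_V^{-1}d\,\cdot)$. If $V=\nabla u$ wherever $du\neq0$, this is the linearized heat semigroup along $u$. It is *conservative* if $P^V_{s,t}1=1$ for all $0\le s<t$.

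**Theorem C.** *Let $M$ be backward complete.*

1. *If* (G) *holds, then $P^V$ is conservative for every $V$.*
2. *If $\mathrm{Ric}_N\ge K$ with $N<\infty$, then the linearized semigroup along the heat flow of any nonzero $0\le u_0\in C_c(M)$ is conservative. No bound on $\mathsf C$ or $\Lambda$ is needed.*

Part 1 adapts a classical argument and contains the conservativeness theorem of [X2]. Part 2 uses the nonlinear equation.

**Theorem D (sharpness).**

1. *Theorem A is false if backward completeness is replaced by forward completeness.*
2. *For every $q>1$, $N\in(2,\infty)$ and $K<0$, there is a complete reversible Finsler surface with $\mathrm{Ric}_N\ge K$ and $\mathsf C(R)=O(R^q)$ on which some positive solution violates* (LY). *On the same surface, the linearized semigroup along some positive solution is not conservative.*

Thus the Li–Yau theorem for arbitrary positive solutions does not extend unconditionally to Finsler manifolds when $K<0$. I do not know whether Theorem B holds for $K=0$ when $\Lambda=\infty$.

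### Method

We do not differentiate the equation. Theorem A follows by comparing a Dirichlet solution at one point with the full solution at another point and time. Theorem B follows by comparing $\log u$ with a sup-convolution of itself. The flux in that comparison is a difference of two gradients, which can be bounded without (U).

Two-point maximum principles were developed by Andrews and Clutterbuck [AC]. They were applied to Harnack inequalities on Euclidean spaces and closed Riemannian manifolds by Andrews, Hauer and Slegers [AHS] and by Jeffres and Li [JL]. Running the two points at different speeds also appears in Kuwada's couplings [Ku].

## 2. Preliminaries

We use the following standard facts; see [O2].

**Regularity.** Solutions are $C^1$ jointly in $(t,x)$, and smooth where $du\ne0$ [OS1, §4]. If $u>0$, then $f=\log u$ satisfies $\partial_tf=\Delta f+F^2(\nabla f)$.

**Linear structure.** Let $g^*_\xi$ be the Hessian of $F^{*2}/2$ at $\xi\neq0$. Then

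$$\nabla h-\nabla f=\mathsf A\,d(h-f),\qquad \mathsf A=\int_0^1g^*_{df+\tau d(h-f)}\,d\tau.\tag{2}$$

Where $df=dh=0$, take any $g^*_\xi$. The tensor $\mathsf A$ is symmetric and locally uniformly elliptic. By duality, $\mathsf A(\xi,\xi)\le\mathsf C(r)F^*(\xi)^2$, and the same bound holds for $g_V^{-1}$.

Hence solutions and their differences solve linear equations. The comparison principle, the strong maximum principle, Caccioppoli's inequality and boundary continuity therefore apply [LSU, Ch. III]. Caccioppoli's inequality for differences shows that a locally bounded monotone limit of solutions is a solution.

**Minimal solutions.** Exhaust $M$ by smooth relatively compact domains $\Omega_i$. For $0\le u_0\in L^2_{\rm loc}$, let $v_i$ solve the heat equation in $\Omega_i$ with datum $u_0$ and zero boundary values. It is continuous on $(0,\infty)\times\overline\Omega_i$, and also at $t=0$ if $u_0\in C_c(\Omega_i)$.

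The $v_i$ increase. If their limit is locally bounded on $(0,T)\times M$, it is the minimal solution, and it is positive unless $u_0=0$. For $u_0\in L^2$ or $L^\infty$ we may take $T=\infty$. If $\Lambda<\infty$ and $u_0\in H_0^1(M)$, the $v_i$ are bounded in $L^2(0,T;H^1_0(M))$ for finite $T$, so their limit is the unique global solution of [OS1]. The propagator $P^V$ is defined in the same way, and under (U) it agrees with that of [X2].

**Volume.** If $M$ is backward complete and $\mathrm{Ric}_N\ge K$, then $m(B_R)\le Ce^{CR}$ for $N<\infty$. If also $K\ge0$, then $m(B_R)=O(R^N)$. For $N=\infty$ one has $m(B_R)\le Ce^{CR^2}$; see [X2, Lemma 3.1]. These bounds justify the automatic cases in Theorem B. They also show that the hypotheses of [X2, Theorem 1.1] imply (G).

## 3. A two-point inequality

In this section $M$ is backward complete and $\mathrm{Ric}_N\ge K$ with $N<\infty$.

**Lemma 1.** *Let $\gamma:[0,\ell]\to M$ be a unit speed minimal geodesic from $y$ to $x\ne y$. Let $c$ be $C^2$ near $\ell$, with $p=c'(\ell)>0$. Suppose that*
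$$f(x')-k(y')-c(d(y',x'))$$
*has a local maximum at $(x,y)$. If $f$ and $k$ are differentiable there, then $\nabla f(x)=p\dot\gamma(\ell)$ and $\nabla k(y)=p\dot\gamma(0)$. If they have second order Taylor expansions there, then for every smooth function $j$ on $[0,\ell]$,*

$$j(\ell)^2\Delta f(x)-j(0)^2\Delta k(y)\le (j(\ell)-j(0))^2c''(\ell)+p\int_0^\ell\big((N-1)j'^2-Kj^2\big).$$

*If $y'=y$ is kept fixed, the assertions about $f$ hold provided $j(0)=0$.*

*Proof.* Let $\gamma_\tau$ be a variation of $\gamma$, of length $L(\tau)$. Since $c$ increases near $\ell$, the function $f(\gamma_\tau(\ell))-k(\gamma_\tau(0))-c(L(\tau))$ has a local maximum at $\tau=0$. The first variation formula gives the gradients.

Use the Chern connection with reference vector $\dot\gamma$. Choose a parallel $g_{\dot\gamma}$-orthonormal frame $E_1,\dots,E_n=\dot\gamma$. Take variations with fields $jE_\alpha$ and zero covariant acceleration at the endpoints. Both gradients are positive multiples of $\dot\gamma$, so the second derivatives of the endpoint terms are given by the Finsler Hessians of $f$ and $k$.

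For $\alpha<n$ we have $L'=0$ and $L''=\int(j'^2-j^2\mathcal K_\alpha)$, where $\mathcal K_\alpha$ is the flag curvature of $(\dot\gamma,E_\alpha)$. For $\alpha=n$ we have $L'=j(\ell)-j(0)$ and $L''=0$. Summing,

$$j(\ell)^2\operatorname{tr}\nabla^2f-j(0)^2\operatorname{tr}\nabla^2k\le(j(\ell)-j(0))^2c''+p\int\big((n-1)j'^2-j^2\mathrm{Ric}(\dot\gamma)\big).$$

Write $m=e^{-\Psi}\mathrm{vol}_{g_{\dot\gamma}}$ along $\gamma$. Then $\Delta f(x)=\operatorname{tr}\nabla^2f-p\Psi'(\ell)$, and similarly for $k$. Passing to Laplacians therefore adds $-p\int(j^2\Psi')'$ to the right side. The lemma follows from

$$-(j^2\Psi')'\le(N-n)j'^2-j^2\Big(\Psi''-\frac{\Psi'^2}{N-n}\Big).$$

If $N=n$, the curvature bound forces $\Psi'=0$ and this step is unnecessary. ∎

**Lemma 2.** *Let $u$ be a solution near $(t,x)$. If $u(t,x')\le u(t,x)+o(|x'-x|^2)$ in a chart, then $\partial_tu(t,x)\le0$. The same holds with both inequalities reversed.*

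*Proof.* Otherwise $\Delta u(t,\cdot)\ge\delta>0$ weakly near $x$. For small $\epsilon$, the function $Q=u(t,x)+\epsilon|x'-x|^2$ satisfies $\Delta Q\le C\epsilon<\delta$ weakly. On the boundary of a small ball we have $u<Q$. So for small $\iota>0$, the function $\zeta=(u-Q+\iota)_+$ is a nonzero test function on that ball. By (2),
$$0<\int\zeta(\Delta u-\Delta Q)\,dm=-\int d\zeta(\nabla u-\nabla Q)\,dm\le0,$$
a contradiction. The other case is symmetric. ∎

### The comparison function

Fix $t_*\in(0,T)$. Replacing $w$ by $|w|$ and approximating in $H^1$, it suffices to prove (LY) at $t_*$ when $w$ is smooth and positive on $(0,t_*]$ and is a multiple of $t^{5/8}$ near $0$. Put $a=w^2$, so that $a\asymp t^{5/4}$ and $a'=O(t^{1/4})$. For $\eta>0$ define

$$b(t)=\int_0^t\big(a'-2Ka+2\eta\tau^{1/4}\big)d\tau,\qquad \beta(t)=\int_0^t\Big((1+\eta)\frac{Nb'^2}{8a}+2\eta\Big)d\tau .$$

For small $\epsilon>0$ put

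$$s(t)=t-\epsilon b(t),\qquad A=\epsilon a,\qquad \nu=\epsilon\eta t^{1/4},$$

$$c(t,\ell)=2A\,\theta\Big(\frac{\ell}{2A}\Big),\qquad\theta(\sigma)=\int_0^\sigma\frac{\tau^2}{\tau+\epsilon}\,d\tau .$$

Then $s(0)=0$ and $s'>0$. Also $0\le\theta''\le1$ and $0\le\sigma-\theta'(\sigma)\le\epsilon$, whence

$$\frac{(\ell-2A\epsilon)_+^2}{4A}\le c(t,\ell)\le\frac{\ell^2}{4A}.\tag{3}$$

For fixed $t>0$ we have $c=O(\ell^3)$ as $\ell\to0$. This flatness deals with critical points, as the quartic penalty does in the viscosity theory of mean curvature flow. For a positive solution $v$, set

$$W_v(t,x,y)=\log v(s(t),x)-c(t,d(y,x))-\epsilon\beta(t).$$

**Lemma 3.** *Let $\epsilon$ be small, depending only on $a,\eta,K,N$. Let $0<t\le t_*$, and suppose that $W_v(t,x',y')-k(y')$ has a local maximum at $(x,y)$.*

1. *If $x=y$, then $\partial_tW_v\le-\epsilon\eta$.*
2. *If $x\ne y$ and $k$ has a second order expansion at $y$, then*
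$$\partial_tW_v\le\Delta k(y)+(1-\nu)F^2(\nabla k(y))-\epsilon\eta.$$

*Proof.* If $x=y$, Lemma 2 gives $\partial_sv(s(t),x)\le0$. Since $c(t,0)=0$ and $\beta'\ge2\eta$, part 1 follows.

Otherwise put $\ell=d(y,x)$, $\sigma=\ell/(2A)$, $p=\theta'(\sigma)$ and $\lambda=\sqrt{s'(t)}$. By Lemma 1, $F(\nabla\log v)=F(\nabla k)=p>0$, so $v$ is smooth near $(s(t),x)$. Both $\partial_\ell^2c$ and $p/\ell$ are at most $1/(2A)$. Apply Lemma 1 with $j$ affine, $j(0)=1$ and $j(\ell)=\lambda$:

$$\lambda^2\Delta\log v-\Delta k\le\frac{N(\lambda-1)^2}{2A}-2KA\sigma p\,\frac{1+\lambda+\lambda^2}3 .$$

Moreover $-\partial_tc=2A'(\sigma p-\theta(\sigma))$, and

$$\sigma p=p^2+O(\epsilon p),\qquad \sigma p-\theta(\sigma)=\int_0^\sigma\tau\theta''(\tau)\,d\tau=\tfrac12p^2+O(\epsilon p).$$

Since $A$, $A'$ and $\lambda-1$ are $O(\epsilon t^{1/4})$, we obtain

$$\partial_tW_v-\Delta k\le(\lambda^2+A'-2KA)p^2+\frac{N(\lambda-1)^2}{2A}-\epsilon\beta'+O\big(\epsilon^2t^{1/4}(1+p^2)\big).$$

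Here $\lambda^2+A'-2KA=1-2\nu$, and
$$\frac{N(\lambda-1)^2}{2A}=\epsilon(1+O(\epsilon))\frac{Nb'^2}{8a}.$$
Part 2 follows for small $\epsilon$. ∎

### Reduction

Replace $u$ by $u(t_0+\cdot)$ for a small $t_0>0$, and put $f=\log u$. It suffices to prove, for every $\eta>0$ and all small $\epsilon$, that

$$W_u(t_*,x,y)\le f(t_*,y)\qquad\text{for all }x,y\in M.\tag{4}$$

Indeed, take $x=\exp_y(2\epsilon\nabla f(t_*,y))$. Since $a(t_*)=1$, (3) gives $c\le\epsilon F^2(\nabla f)$. Dividing (4) by $\epsilon$ and letting $\epsilon\to0$ gives
$$F^2(\nabla f)-b(t_*)\partial_tf\le\beta(t_*).$$
Let $\eta\to0$ and then $t_0\to0$. Since $(a'-2Ka)^2/(8a)=(w'-Kw)^2/2$, the result is (LY).

## 4. Proof of Theorem A

Let $v=v_i\le u$ be a Dirichlet approximation, also shifted by $t_0$. For $\iota>0$, consider

$$Z(t,x,y)=W_v(t,x,y)-\log(u(t,y)+\iota)$$

on $(0,t_*]\times\Omega_i\times M$, with the convention $\log0=-\infty$.

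We claim that $\{Z\ge0\}$ is compact. On this set $v(s(t),x)\ge u(t,y)+\iota\ge\iota$, so $x$ stays in a compact subset of $\Omega_i$. Also $c(t,d(y,x))\le\log(\sup v/\iota)$, so $d(y,x)\le C\sqrt{A(t)}$ by (3). By backward completeness, $y$ stays in a compact set. A limit point with $t=0$ would have $x=y$ and $v(0,x)\ge u(0,x)+\iota$, which is impossible. This proves the claim.

If this set is nonempty, $Z$ attains its maximum, and $\partial_tZ\ge0$ at the maximum point. Put $k=\log(u+\iota)$.

If $x=y$, Lemma 2 gives $\partial_tk\ge0$. If $x\ne y$, Lemma 1 gives $dk\ne0$, so $k$ is smooth there and $\partial_tk=\Delta k+F^2(\nabla k)$. In both cases Lemma 3 gives $\partial_tZ\le-\epsilon\eta$, a contradiction.

Hence $Z<0$. Letting $\iota\to0$ and $i\to\infty$ proves (4). ∎

## 5. Proof of Theorem B

The first lemma is the classical Gaussian weight argument of Karp–Li and Grigor'yan; see [Gr].

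**Lemma 4.** *Let $M$ be backward complete and satisfy* (G). *Let $\mathsf A(t,x)$ be measurable, symmetric and locally uniformly elliptic, with $\mathsf A(\xi,\xi)\le\mathsf C(r)F^*(\xi)^2$. Let $\zeta\ge0$ be a bounded weak subsolution of $\partial_t\zeta=\operatorname{div}_m(\mathsf A\,d\zeta)$ that tends to $0$ in $L^2_{\rm loc}$ at the initial time. Then $\zeta=0$.*

*Proof.* Take the initial time to be $0$. Since $F^*(-dr)\le1$, the proper function $\varrho=\rho(r)$ satisfies $\mathsf A(d\varrho,d\varrho)\le1$. For Lipschitz $\chi$ with compact spatial support, testing with $\zeta\chi^2$ gives

$$\frac d{dt}\int\zeta^2\chi^2dm\le\int\zeta^2\big(\partial_t\chi^2+2\mathsf A(d\chi,d\chi)\big)dm .$$

The bracket is nonpositive for $\chi=\exp\big(-\varrho^2/(4(2\tau-t))\big)$ and $0\le t\le\tau$. Choose $\tau$ small in terms of the constant in (G). Apply the inequality to $(\chi-\iota)_+$ and let $\iota\to0$ by dominated convergence. This gives $\zeta=0$ on $[0,\tau]$. Now iterate. ∎

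For the rest of this section assume the hypotheses of Theorem B.

**Lemma 5.** *A positive solution satisfies $|\log u|\le C(1+r^2)$ on each compact time interval.*

*Proof.* We use the following theorem [SC, St]. Suppose that a complete weighted Riemannian manifold satisfies volume doubling and a weak $L^2$ Poincaré inequality uniformly on balls of radius at most $1$. Let $\mathsf a(t,x)$ be measurable, symmetric and uniformly elliptic. Then positive solutions of $\partial_tu=\operatorname{div}_m(\mathsf a\,du)$ satisfy the parabolic Harnack inequality, with one constant on all cylinders below a fixed size.

Since $\Lambda<\infty$, John's ellipsoid theorem and a partition of unity give a Riemannian metric with $|v|\asymp F(v)$. It is complete, and local doubling follows from the Bishop–Gromov inequality for $F$.

For the Poincaré inequality, let $B$ be a ball of radius $R\le1$. For almost every $(x,y)\in B\times B$ there is a unique minimal $F$-geodesic $\gamma_{xy}:[0,1]\to M$, and
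$$|\phi(x)-\phi(y)|^2\le CR^2\int_0^1|d\phi|^2(\gamma_{xy}(\tau))\,d\tau .$$
For $\tau\ge1/2$, the map $y\mapsto\gamma_{xy}(\tau)$ is injective off the cut locus. Its $m$-Jacobian is uniformly bounded below, by the infinitesimal Bishop–Gromov inequality. For $\tau\le1/2$ the same holds for $x\mapsto\gamma_{xy}(\tau)$, by using the reverse metric. Integrating gives
$$\int_B|\phi-\phi_B|^2dm\le CR^2\int_{CB}|d\phi|^2dm .$$

Finally, where $du\ne0$ put
$$\mathsf a(\xi,\xi)=\frac{\xi(\nabla u)^2}{F^2(\nabla u)}+|\xi|^2-\frac{\langle\xi,du\rangle^2}{|du|^2},$$
and elsewhere put $\mathsf a(\xi,\xi)=|\xi|^2$. Then $\mathsf a\,du=\nabla u$. This tensor is uniformly elliptic, because $du(\nabla u)\asymp|du|^2\asymp|\nabla u|^2$.

So $u$ satisfies the Harnack inequality. Chains of $O(1+r(x)^2)$ cylinders compare $u(t,x)$ with the values of $u$ at $o$ at one earlier and one later time. This gives both bounds. ∎

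The next lemma is the main step. In case 1 of Theorem B it uses no ellipticity constant.

**Lemma 6.** *Let $\nu=\nu_0t^{1/4}\le1$ with $\nu_0>0$. Let $f,h$ be locally Lipschitz on $(0,t_*]\times M$ and satisfy, weakly,*
$$\partial_th\le\Delta h+(1-\nu)F^2(\nabla h),\qquad\partial_tf=\Delta f+F^2(\nabla f).$$
*Suppose that $z=h-f\le C_0(1+r^2)$, and that $z_+\to0$ locally uniformly as $t\to0$. Then $z\le0$.*

*Proof.* Put $P=F(\nabla h)$, $Q=F(\nabla f)$, $S=P+Q$, $D=P-Q$ and $Y=\nabla h-\nabla f$. Since $\xi(v)\le F^*(\xi)F(v)$,
$$dz(Y)\ge D^2,\qquad |dr(Y)|\le\Lambda S .$$
From $P^2\ge S^2/8-D^2/4$ we get
$$(1-\nu)P^2-Q^2\le SD-\frac\nu8S^2+\frac\nu4D^2\le\frac5\nu D^2-\frac\nu{16}S^2 .$$
Therefore

$$\partial_tz\le\operatorname{div}_mY+\frac5\nu\,dz(Y)-\frac\nu{16}S^2.\tag{5}$$

*Step 1.* Let $\kappa>0$ satisfy $\int e^{-\kappa r}dm<\infty$, and let $\mu$ be the probability measure proportional to $e^{-\kappa r}m$. We claim that

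$$z(t,\cdot)\le\delta(t):=16\Lambda^2\kappa^2\int_0^t\nu^{-1}.\tag{6}$$

Fix $p_0\ge5$ and put $p(t)=p_0/\nu(t)$. The function $p^2/\nu=O(t^{-3/4})$ is integrable. So we can divide $[0,t_*]$ into finitely many intervals on each of which the equation
$$\omega'=64\Lambda^2p^2\nu^{-1}\omega^2$$
has a bounded solution with initial value $C_0+1$. On one such interval put
$$\psi=\omega(t)(r-R)_+^2,\qquad \tilde z=z-\psi .$$
Then $\tilde z$ is bounded above, and negative outside a fixed compact subset of $M$.

Test (5) with $e^{p\tilde z}\chi^2e^{-\kappa r}$, where $\chi\ge0$ is a compactly supported spatial cutoff. The terms containing $dz(Y)$ have total coefficient $5/\nu-p\le0$, so we drop them. This leaves

$$\int\partial_t\tilde z\,e^{p\tilde z}\chi^2d\mu\le\int e^{p\tilde z}\Big[\chi^2\Big(\Lambda(p\psi_r+\kappa)S-\frac\nu{16}S^2-\psi_t\Big)+2\Lambda\chi F^*(d\chi)S\Big]d\mu .$$

Use half of the $S^2$ term to absorb each term that is linear in $S$. Since $\psi_t=16\Lambda^2p^2\psi_r^2/\nu$, the right side is at most

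$$\frac{16\Lambda^2}\nu\int e^{p\tilde z}\big(\kappa^2\chi^2+2F^*(d\chi)^2\big)d\mu .$$

Let $I(t)=\int e^{p\tilde z}d\mu$. Away from $t=0$, both $e^{p\tilde z}$ and $\tilde ze^{p\tilde z}$ are bounded. We may therefore integrate in time and let $\chi\uparrow1$ with $\sup F^*(d\chi)\to0$. The continuous function $I$ then satisfies, in distributions,

$$I'\le p'\int\tilde ze^{p\tilde z}d\mu+p\delta'I\le\frac{p'}pI\log I+p\delta'I .$$

The second inequality uses Jensen's inequality and $p'<0$. Hence $p^{-1}\log I-\delta$ is nonincreasing on the interval.

On the first interval, $\limsup_{t\to0}p^{-1}\log I\le0$, because $\tilde z_+\to0$ uniformly. At the start of each later interval use $\tilde z\le z$. Letting $R\to\infty$ by monotone convergence, and inducting over the intervals, we get
$$\log\|e^{z(t,\cdot)}\|_{L^{p(t)}(\mu)}\le\delta(t).$$
Letting $p_0\to\infty$ proves (6).

In case 1 of Theorem B every $\kappa>0$ is allowed, so $z\le0$.

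*Step 2.* In case 2 some $\kappa$ is allowed, since volume grows at most exponentially. Fix $t_1>0$ and the constant $p=5/\nu(t_1)$. For $t\ge t_1$, (5) and (2) give
$$\partial_te^{pz}\le\operatorname{div}_m(pe^{pz}Y)=\operatorname{div}_m(\mathsf A\,de^{pz}).$$
By (6), the subsolution $(e^{pz}-e^{p\delta(t_1)})_+$ is bounded and vanishes at $t_1$. Lemma 4 gives $z\le\delta(t_1)$ for $t\ge t_1$. Let $t_1\to0$. ∎

*Proof of Theorem B.* After the time shift of §3, put $f=\log u$ and
$$h(t,y)=\sup_xW_u(t,x,y).$$
Write $\ell=d(y,x)$, so that $r(x)\le\Lambda\ell+r(y)$. For small $\epsilon$, Lemma 5 and (3) give

$$W_u(t,x,y)\le C(1+r(y)^2)-\frac{\ell^2}{16A},\qquad W_u(t,y,y)\ge-C(1+r(y)^2).$$

So the supremum is attained, and every maximizer satisfies $\ell^2\le CA(t)(1+r(y)^2)$. It follows that $h$ is locally Lipschitz for $t>0$, that $h-f\le C_0(1+r^2)$, and that $(h-f)_+\to0$ locally uniformly as $t\to0$.

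Next, $h(t,\cdot)$ is locally semiconvex. To see this, suppose $\ell=d(y,x)>0$, and deform an initial piece of a minimal geodesic linearly in a chart. For $y'$ near $y$ this gives
$$d(y',x)\le\ell+\xi\cdot(y'-y)+C|y'-y|^2/\ell,$$
with $\xi$ and $C$ bounded for $x,y$ in compact sets. Both $\partial_\ell c/\ell$ and $\partial_\ell^2c$ lie in $[0,1/(2A)]$. Hence $h(t,\cdot)$ is touched from below at each point by a paraboloid of locally bounded opening. When $\ell=0$ this follows directly from (3).

For a locally semiconvex $k$, let $\Delta_{\rm pt}k$ be the Laplacian computed from its Alexandrov expansion where $dk\ne0$, and let $\Delta_{\rm pt}k=0$ where $dk=0$. We claim that $\Delta k\ge\Delta_{\rm pt}k$ in distributions. Let $k_i$ be mollifications of $k$ in a chart. The fields $\nabla k_i$ are Lipschitz and converge boundedly almost everywhere to $\nabla k$. Their divergences are uniformly bounded below and converge almost everywhere to $\Delta_{\rm pt}k$. On $\{dk=0\}$ this uses that $D^2k=0$ almost everywhere there and that $g^*$ is locally bounded. Fatou's lemma proves the claim.

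At almost every $(t,y)$, the function $h$ is differentiable and has a second order expansion in $y$. For a maximizer $x$ we then have $\partial_th=\partial_tW_u(t,x,y)$, and Lemma 3 applies with $k=h(t,\cdot)$. If $x=y$, then $dh=0$. In either case,
$$\partial_th\le\Delta_{\rm pt}h+(1-\nu)F^2(\nabla h).$$
By the claim, the hypotheses of Lemma 6 hold. So $h\le f$, which is (4). ∎

## 6. Proof of Theorem C

For part 1, apply Lemma 4 to $1-P^V_{s,t}1$ with $\mathsf A=g_V^{-1}$.

For part 2 we build a Khasminskii-type Lyapunov function from $u$. Normalize $u_0\le1/2$, work on a bounded time interval, and put $R(y)=\min\{d(y,x):x\in\operatorname{supp}u_0\}$. By backward completeness, $R$ is proper. We only use those $\Omega_i$ that contain $\operatorname{supp}u_0$.

*Step 1: Gaussian decay.* Let $\phi(\tau)=\cosh\tau-\tau^2/2$. Then $\phi=1+O(\tau^4)$ at $0$. For $\tau>0$ we have $\phi'>0$, $\phi\asymp e^\tau$ and $\phi''+\phi'+\phi'/\tau\le C\phi$. Fix $y$ with $R(y)>0$ and a number $\lambda>0$, and put
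$$\Upsilon(t,x)=e^{C_1(1+\lambda^2)t}\,\frac{\phi(\lambda d(y,x))}{\phi(\lambda R(y))}.$$
We have $v_i\le\Upsilon$ on the parabolic boundary. At a positive maximum of $v_i-\Upsilon$ we would have $\partial_tv_i\ge C_1(1+\lambda^2)\Upsilon$. Lemma 2 excludes $x=y$.

Apply Lemma 1 with $y$ fixed and $j(\tau)=\sinh\tau/\sinh\ell$. Since $\int(j'^2+j^2)=\coth\ell\le1+1/\ell$, it gives $\Delta v_i\le C_2(1+\lambda^2)\Upsilon$ with $C_2=C_2(K,N)$. For $C_1>C_2$ this is a contradiction. So $u\le\Upsilon$. Taking $x=y$ and $\lambda=R(y)/(2C_1t)$ gives

$$u(t,y)\le C\exp\Big(-\frac{R(y)^2}{4C_1t}\Big).\tag{7}$$

*Step 2: a gradient bound of Bakry–Ledoux type* [BL]. Let $\Phi$ be the standard Gaussian distribution function. Then $\sigma=\Phi^{-1}(u)$ satisfies $\partial_t\sigma=\Delta\sigma-\sigma F^2(\nabla\sigma)$. Define $L>0$ by $L(t)^2=K/(e^{2Kt}-1)$, read as $1/(2t)$ if $K=0$. Then $L'=-KL-L^3$. For $0<\iota<1/2$ consider
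$$Z=\Phi^{-1}(v_i(t,x))-\Phi^{-1}(u(t,y)+\iota)-L(t)d(y,x).$$

As in §4, the set $\{Z\ge0\}$ is compact. It stays away from $t=0$ because $L\to\infty$, $u\ge v_i$, and $v_i$ is uniformly continuous. At a positive maximum we have $x\ne y$, since $v_i\le u$. Lemma 1 with $j\equiv1$ then gives
$$0\le\partial_tZ\le-KL\ell-L^2(Z+L\ell)-L'\ell=-L^2Z<0,$$
a contradiction. So $Z\le0$, and in the limit $F(\nabla\sigma)\le L$.

*Step 3: the Lyapunov function.* Let $\omega=(1-e^{-2Kt})/(2K)$, read as $t$ if $K=0$. Then $\omega'=2L^2\omega$. Put $\psi=\omega(1+\sigma^2)$. Since $g_V^{-1}d\sigma=\nabla\sigma$, the chain rule gives
$$(\partial_t-\Delta^V)\psi=2\big(L^2-F^2(\nabla\sigma)\big)\psi\ge0 .$$
We have $\Phi(\sigma)\ge ce^{-\sigma^2}$ and $\omega\asymp t$. So (7) gives $\psi\ge cR^2-C$, uniformly in $t$.

Let $w_i$ be the Dirichlet solution for $\Delta^V$ on $\Omega_i$ with datum $1$ at time $s\ge0$. Given $\iota>0$, we have $\iota\psi\ge1$ on $\partial\Omega_i$ for large $i$. Hence the $L^2(\Omega_i)$ norm of $(1-w_i-\iota\psi)_+$ is nonincreasing in time. It tends to $0$ as $t\downarrow s$, so it vanishes. Thus $P^V_{s,t}1\ge1-\iota\psi$. Let $\iota\to0$. ∎

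## 7. Proof of Theorem D

The notation in this section is independent of §§3–6.

### Forward completeness does not suffice

The Funk metric on the Euclidean unit ball has dual $F^*(x,\xi)=|\xi|-\langle x,\xi\rangle$. It is forward complete. With Lebesgue measure, $\mathrm{Ric}_N$ is a negative constant for each $N>n$ [O1].

One computes $\nabla(1-|x|^2)=-2(1+|x|)^2x$, which has negative divergence. So the heat flow of a nonzero $0\le u_0\in C_c$ satisfies $0<u\le C(1-|x|^2)$.

If (LY) held, then $f=\log u$ would satisfy $\partial_tf\ge cF^*(df)^2-C$ for $1\le t\le2$. Along $\gamma(t)=(t-1)y$ we have $F(\gamma,-\dot\gamma)\le1$, so $\frac d{dt}f(t,\gamma(t))\ge-C'$. This gives $u(2,y)\ge e^{-C'}u(1,0)$ for all $y$, which fails as $|y|\to1$.

### The surface

Take $M=\mathbb R^2$ with $m=e^y\,dx\,dy$, and write covectors as $p=(\xi,\eta)$. For $0<\delta_0\le1/2$ put

$$\delta(y)=\delta_0(1+y^2)^{-q/2},\qquad\sigma=\sqrt{\delta^2\xi^2+\eta^2},\qquad F^*=(1-\delta)|p|+\sigma .$$

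This is a sum of two Euclidean norms, and $|p|\le F^*\le2|p|$. So $F$ is a smooth, strongly convex, reversible and complete Finsler metric.

Let $H=F^{*2}/2$ and $G=H_{pp}=g^*_p$. On $\{F^*=1\}$ we have $G=e_1\otimes e_1+e_2\otimes e_2$, where

$$e_1=F^*_p,\qquad e_2=\sqrt\omega\,(-\eta,\xi),\qquad\omega=\frac{1-\delta}{|p|^3}+\frac{\delta^2}{\sigma^3}.$$

Since $c\le\omega\le C/\delta$, we have $\mathsf C(R)=O(R^q)$.

**Lemma 7.** *$\mathrm{Ric}_N\ge-K_0$, where $K_0>0$ depends on $q$ and $N$ but not on $\delta_0$.*

*Proof.* A dot denotes the derivative along the Hamiltonian flow on $\{F^*=1\}$. Write $X=(x,y)$, and put
$$B=(H_{p_iX^k}),\qquad b=H_{\eta y}+H_\eta,\qquad E=BG+GB^T-\dot G,\qquad \hat E=G^{-1/2}EG^{-1/2}.$$

Let $\phi$ solve $\partial_t\phi+H(d\phi)=0$ locally, and let $Q$ be its coordinate Hessian. Then $\Delta\phi=\operatorname{tr}(GQ)+b$. Along characteristics,
$$\dot Q=-QGQ-QB-B^TQ-H_{XX}.$$
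The Bochner formula [OS2] says that $-(\Delta\phi)^{\cdot}=\mathrm{Ric}_\infty(\nabla\phi)+\|\nabla^2\phi\|^2$. Therefore

$$\mathrm{Ric}_\infty(\nabla\phi)+\|\nabla^2\phi\|^2=\operatorname{tr}(GQGQ)+\operatorname{tr}(EQ)+H_{\eta\eta}H_{yy}-\dot b .$$

Minimize both sides over $Q$. At the minimum $\nabla^2\phi=0$, and so $\Delta\phi=-\Psi'$, with $\Psi$ as in Lemma 1. We obtain

$$\mathrm{Ric}_\infty=H_{\eta\eta}H_{yy}-\dot b-\tfrac14|\hat E|^2,\qquad\Psi'=\tfrac12\operatorname{tr}\hat E-b .$$

Since $\mathrm{Ric}_N=\mathrm{Ric}_\infty-\Psi'^2/(N-2)$, it suffices to bound each of these terms.

On $\{1/2\le|p|\le2\}$, let $\mathcal S$ be the algebra generated by smooth functions of $p$ and by
$$\delta,\quad\delta^{(k)}/\delta\ \ (k\ge1),\quad\sigma,\quad\delta/\sigma,\quad\eta/\sigma .$$
Each generator is bounded independently of $\delta_0$. The algebra is preserved by $\partial_y$, $\partial_\xi$ and $\sigma\partial_\eta$, because
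$$\partial_y\log\sigma=\frac{\delta'}\delta\Big(\frac{\delta\xi}\sigma\Big)^2,\qquad\partial_\xi\log\sigma=\Big(\frac\delta\sigma\Big)^2\xi,\qquad\sigma\partial_\eta\log\sigma=\frac\eta\sigma .$$

Direct differentiation shows that $F^*$ and the entries of $F^*_p$ lie in $\mathcal S$, and that $H_y\in\delta\mathcal S$. On functions independent of $x$, the dot is the operator $H_\eta\partial_y-(H_y/\sigma)\,\sigma\partial_\eta$, so it also preserves $\mathcal S$. Hence $B,b,\dot b,e_1,\dot e_1$ are bounded, and
$$H_{\eta\eta}H_{yy}=O(1/\sigma)\,O(\delta)=O(1).$$
The logarithms of both summands of $\omega$ have bounded dot derivative, so $|\dot e_2|\le C\sqrt\omega$.

It remains to bound $\hat E$. We have $E=\sum_i(w_i\otimes e_i+e_i\otimes w_i)$ with $w_i=Be_i-\dot e_i$. The vectors $G^{-1/2}e_i$ are orthonormal, so it suffices to bound the coordinates of $w_1,w_2$ in the basis $e_1,e_2$.

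Since $p(e_1)=1$ and $p(e_2)=0$, any vector $w$ has coordinates $p(w)$ and $O(|w|/\sqrt\omega)$. Now $|w_1|\le C$ and $|w_2|\le C\sqrt\omega$, so only $p(w_2)$ remains. Euler's identity gives $p(Be_2)=2H_X(e_2)$. Differentiating $p(e_2)=0$ gives $p(\dot e_2)=H_X(e_2)$. Hence
$$p(w_2)=H_X(e_2)=O(\delta\sqrt\omega)=O(1).\qquad∎$$

### Failure of (LY)

With $K=-K_0$, (LY) implies $\partial_t\log u\ge-D_0$ for $1/2\le t\le2$, where $D_0$ is independent of $\delta_0$. Fix $D>e(1+D_0)$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\varrho=((t-1)^2+x^4)^{1/4}$ and

$$U(t,x)=e^{x+t}-D\Big(t-1+\frac{x^2}2\Big)\chi\Big(\frac{\log\varrho}{\log\epsilon}\Big).$$

The correction term is smooth and supported in $\{\varrho\le\epsilon\}$. It is $O(\epsilon^2)$, and its $x$-derivative is $O(\epsilon)$. Since $t-1+x^2/2$ solves the one-dimensional heat equation, $\partial_t-\partial_x^2$ applied to the correction is $O(1/|\log\epsilon|)$. So for a fixed small $\epsilon$,

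$$U>0,\qquad U_x>0,\qquad|U_t-U_{xx}|\le\tfrac12U_x,\qquad|U_{xx}|\le CU_x,$$

while $\partial_t\log U(1,0)=1-D/e<-D_0$.

Since $q>1$, the function $\theta(y)=\int_y^\infty\delta$ is finite. At the covector $d(x\pm\theta)=(1,\mp\delta)$ we have $F^*=1+O(\delta)$ and $H_\eta=\mp2^{-1/2}+O(\delta)$, and both are smooth functions of $\delta$. Thus
$$\Delta(x\pm\theta)=\Big(\frac d{dy}+1\Big)H_\eta=\mp2^{-1/2}+O(\delta).$$
The functions $u_\pm=U(t,x\pm\theta(y))$ therefore satisfy
$$(\partial_t-\Delta)u_\pm=U_t-U_{xx}\pm2^{-1/2}U_x+O(\delta_0)U_x .$$
For small $\delta_0$, $u_+$ is a supersolution and $u_-$ is a subsolution, with $0<u_-\le u_+$.

Solve the heat equation on each $\Omega_i$ with initial and boundary values $u_-$. By comparison, these solutions increase to a solution $u$ on $(0,\infty)\times M$ with $u_-\le u\le u_+$. In particular $u(t,x,y)\to U(t,x)$ as $y\to\infty$.

If $u$ satisfied (LY), then $e^{D_0t}u$ would be nondecreasing on $[1/2,2]$. So would its limit $e^{D_0t}U$, which contradicts $\partial_t\log U(1,0)<-D_0$. Rescaling $F$ and time gives any prescribed $K<0$.

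### Failure of conservativeness

The function $e^{x+t}$ is a positive solution on this surface. Its linearized operator is
$$\Delta^V=\partial_x^2+e^{-y}\partial_y(e^y\omega_0\partial_y),\qquad\omega_0=1-\delta+1/\delta .$$
The function $1-t+\int_y^\infty\omega_0^{-1}$ solves the linearized equation. It is nonnegative for $0\le t\le1$ and is at least $1$ at $t=0$. By comparison,
$$P^V_{0,1}1\le\int_y^\infty\omega_0^{-1},$$
which tends to $0$ as $y\to\infty$. This completes the proof of Theorem D. ∎
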